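\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[Strong Unique Continuation via Hermite Expansions]{Strong Unique Continuation for Fractional Schr\"odinger Operators via Hermite Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Prasad's strong unique continuation theorem for
\[
 (-\Delta)^su=Vu,\qquad V\in L^{\frac n{2s}}_{\mathrm{loc}},\qquad 0<s<1.
\]
The proof uses neither the Jerison--Kenig estimates nor any earlier unique continuation result. It applies whenever $n>2s$, and so also covers the plane.
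\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An equation has the strong unique continuation property if its only solution with a zero of infinite order is the zero solution. For $-\Delta u=Vu$ in dimension $n\ge3$, Jerison and Kenig \cite{JK} proved this property when $V$ lies locally in the scale-invariant space $L^{n/2}$. For
\begin{equation}\label{eq:main}
 (-\Delta)^su=Vu,\qquad 0<s<1,
\end{equation}
that role is played by $L^{n/(2s)}$, because $u(\lambda x)$ solves the equation with potential $\lambda^{2s}V(\lambda x)$.

Fall and Felli \cite{FF} and R\"uland \cite{Ru} studied \eqref{eq:main} by means of the Caffarelli--Silvestre extension \cite{CS}. They obtained strong unique continuation under pointwise or differentiability conditions on $V$. Seo \cite{Seo} adapted the Jerison--Kenig method to critical potentials and to solutions that vanish on an open set.

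The strong property for critical potentials was recently established, for $n\ge3$, by Prasad \cite{Pr}. His Carleman estimate is interpolated from two substantial results of Jerison--Kenig and Stein on an analytic family of Riesz kernels with their Taylor polynomials removed \cite[Lemma~2.3]{JK}, \cite[Lemma~4]{St}. To apply it, he uses the real analyticity of $s$-harmonic functions and a cancellation lemma for Taylor polynomials. The antilocality of $(-\Delta)^s$ then finishes the argument. We show that all of these ingredients can be dispensed with.

\begin{theorem}\label{thm:main}
Let $0<s<1$ and $n>2s$, and let $\Omega\subset\R^n$ be open. Let $V\in L^{\frac n{2s}}_{\mathrm{loc}}(\Omega;\C)$, and let $u\in H^s(\R^n;\C)$ be a distributional solution of \eqref{eq:main} in $\Omega$. Assume that there is a point $x_0\in\Omega$ such that, for all $N>0$,
\begin{equation}\label{eq:flat}
 \int_{B_r(x_0)}|u|^2\,dx=O(r^N)\qquad\text{as }r\downarrow0.
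\end{equation}
Then $u=0$ on $\R^n$.
\end{theorem}

For $n\ge3$ this is \cite[Theorem~1.1]{Pr}. The cases $n=2$, and $n=1$ with $s<\frac12$, need no extra work. The proof relies only on textbook facts: Mehler's formula, the Sobolev embedding, the classical interpolation theorems, and basic properties of the Gamma function.

Several of the ideas have a history. Gaussian weights and Hermite expansions underlie the Carleman estimates for the heat operator of Escauriaza \cite{Es} and Escauriaza--Vega \cite{EV}, and \cite{EV} also derives elliptic estimates from parabolic ones. Lemma~\ref{lem:embed} below is a relative of the uniform Hermite resolvent bounds in \cite{EV,JLR}. Its proof combines the known device of averaging Mehler's formula (see \cite[Section~2]{JLR}) with the classical proof of Paley's inequality \cite[Chapter~XII]{Zy}. Lemma~\ref{lem:moment} is a form of the heat-semigroup moment argument used for nonlocal inverse problems, for instance by Ghosh and Uhlmann \cite{GU}. From \cite{Pr} we take the choice of a Lebesgue exponent just below the Sobolev exponent, which makes the absorption step legitimate. Our contribution is to run the whole proof through one scalar identity, \eqref{eq:mellin}, and to observe that for $s<1$ the easy Hermite bounds are enough.

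\medskip

\noindent\textbf{Outline.}
After a sketch in Section~\ref{sec:ideas}, we prove the Hermite inequalities in Section~\ref{sec:prelim} and the Carleman estimate in Section~\ref{sec:carleman}. Section~\ref{sec:flat} contains the decay bounds and the moment lemma. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\medskip

\noindent\textbf{LLM Declaration.}
This paper was written by a large language model.

\section{Main Ideas}\label{sec:ideas}

Take $x_0=0$ and write $f=(-\Delta)^su$. Instead of cutting off $u$ or $f$ and inverting the operator, we look at both through a Gaussian window:
\[
 u_t(x)=e^{-|x|^2/2}u(2\sqrt t\,x),\qquad f_t(x)=e^{-|x|^2/2}f(2\sqrt t\,x).
\]
The Hermite coefficients of $u_t$ are multiples of the derivatives of $e^{t\Delta}u$ at the origin. On solutions of the heat equation, $(-\Delta)^s$ is a fractional derivative in $t$. The Mellin transform in $t$ therefore turns the relation between corresponding coefficients of $u_t$ and $t^sf_t$ into multiplication by a quotient
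\[
 G(w)=\frac{\Gamma(w)}{\Gamma(w+s)}.
\]
Since $u$ and $f$ both vanish to infinite order, this identity continues analytically to a left half-plane.

We use the identity twice. First, the \emph{size} of $G$ shows that, in the weight $t^{-\tau}$, a coefficient of degree $k$ gains the factor $|k-\tau|^{-s}$. A Sobolev inequality for Hermite expansions converts this gain into an $L^Q\to L^P$ estimate that is uniform in $\tau$. The potential is then absorbed, and $u_t$ decays like $e^{-c/t}$ in an integral sense. Second, the \emph{zeros} of $G$ show that each coefficient has vanishing moments in the variable $1/t$. Together with the exponential decay, this gives $u=0$ on all of $\R^n$.

The Sobolev inequality is elementary because its proof only requires $|\theta|^{-\sigma}$ to be integrable near $\theta=0$ for some $\sigma>s$. Here the fractional problem is easier than the classical one, and the argument does not apply to $s=1$.

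\section{Preliminaries}\label{sec:prelim}

Fix $\alpha,\beta$, depending only on $n$ and $s$, with
\[
 0<\alpha<s<\beta<\min\{1,n/2\},\qquad \alpha+\beta=2s,
\]
and put
\[
 \frac1P=\frac12-\frac\alpha n,\qquad
 \frac1Q=\frac12+\frac\beta n,\qquad
 \frac1{p_*}=\frac12-\frac sn.
\]
Then $1<Q<2<P<p_*$ and $\frac1Q=\frac1P+\frac{2s}n$. The Sobolev embedding and its dual give $H^s\subset L^2\cap L^{p_*}\subset L^P$ and $L^Q\subset H^{-\beta}$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, extended to distributions. The parameter $\tau$ always lies in $\N_0+\frac12$, and constants never depend on it.

We use the Riesz--Thorin theorem and the Marcinkiewicz theorem \cite[Theorems~6.27 and 6.28]{Fo}. The latter says that a sublinear map of weak types $(r_0,r_0)$ and $(r_1,r_1)$ is of strong type $(q,q)$ for $r_0<q<r_1$, with a bound depending only on the exponents and the two weak bounds. We also use the Stein--Weiss theorem \cite[Theorem~5.4.1]{BL}: a linear map with norms $M_0,M_1$ between two pairs of weighted $L^2$ spaces has norm at most $M_0^{1-\sigma}M_1^\sigma$ for the corresponding geometric means of the weights.

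\subsection{Hermite expansions}
The Hermite functions
\[
 h_\gamma(x)=c_\gamma e^{|x|^2/2}(-\partial)^\gamma e^{-|x|^2},\qquad \gamma\in\N_0^n,
\]
with suitable $c_\gamma>0$, form an orthonormal basis of $L^2$ and satisfy $(-\Delta+|x|^2)h_\gamma=(2|\gamma|+n)h_\gamma$. Let $U_\theta$ be the unitary operator with $U_\theta h_\gamma=e^{i\theta|\gamma|}h_\gamma$. By Mehler's formula, for $\theta\notin\pi\Z$ it has an integral kernel of constant modulus $(2\pi|\sin\theta|)^{-n/2}$; see \cite[Chapter~1]{Th} or \cite[Section~2]{JLR}. The Riesz--Thorin theorem thus gives, for $\phi\in L^1\cap L^2$,
\begin{equation}\label{eq:dispersive}
 |\langle U_\theta\phi,\phi\rangle|\le|\theta|^{-n(\frac1r-\frac12)}\|\phi\|_r^2,
 \qquad 0<|\theta|\le1,\quad 1\le r\le2.
\end{equation}
For $\sigma\in\R$ and a tempered distribution $\phi$, set
\[
 d_\gamma:=\bigl||\gamma|-\tau\bigr|\ge\tfrac12,\qquad
 \|\phi\|_{\tau,\sigma}^2:=\sum_\gamma d_\gamma^{\,\sigma}\,|\langle\phi,h_\gamma\rangle|^2 .
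\]

\begin{lemma}\label{lem:embed}
Let $0<\sigma<\min\{1,n/2\}$ and $\frac1q=\frac12+\frac\sigma n$. There is $C=C(n,\sigma)$ such that
\begin{align}
 \|\phi\|_{\tau,-\sigma}&\le C\|\phi\|_q &&(\phi\in L^q),\label{eq:paley}\\
 \|\phi\|_{q'}&\le C\|\phi\|_{\tau,\sigma} &&(\phi\in L^2),\label{eq:sobolev}\\
 \|\phi\|_{\tau,-\sigma}&\le C\sqrt\tau\,\|\phi\|_{H^{-\sigma}} &&(\phi\in H^{-\sigma}).\label{eq:negative}
\end{align}
\end{lemma}

\begin{proof}
For $j\in\N_0$ let $S_j(\phi)=\bigl(\sum_{d_\gamma\le2^j}|\langle\phi,h_\gamma\rangle|^2\bigr)^{1/2}$. The function
\[
 K(y)=\int_{-1}^1(1-|\theta|)e^{iy\theta}\,d\theta=\Bigl(\frac{\sin(y/2)}{y/2}\Bigr)^2
\]
is nonnegative, and is at least $\frac12$ on $[-1,1]$. Hence, for $\phi\in L^1\cap L^2$,
\[
 S_j(\phi)^2\le2\sum_\gamma K\Bigl(\frac{|\gamma|-\tau}{2^j}\Bigr)|\langle\phi,h_\gamma\rangle|^2
 \le2^{j+1}\int_{|\theta|\le2^{-j}}|\langle U_\theta\phi,\phi\rangle|\,d\theta .
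\]
Let $r\in[1,2]$ satisfy $n(\frac1r-\frac12)<1$. By \eqref{eq:dispersive} and density,
\[
 T\phi(j):=2^{jn/4}S_j(\phi)\le C_r2^{jn/(2r)}\|\phi\|_r\qquad(\phi\in L^r).
\]
Give the point $j\in\N_0$ the mass $\nu_j=2^{-jn/2}$. If $T\phi(j)>\lambda$, then $\nu_j<(C_r\|\phi\|_r/\lambda)^r$. Summing a geometric series, we see that the sublinear map $T$ is of weak type $(r,r)$. The exponent $q$ lies in the interior of the allowed range of $r$, so the Marcinkiewicz theorem yields
\[
 \sum_j\bigl(2^{-j\sigma/2}S_j(\phi)\bigr)^q=\sum_j\nu_j\bigl(T\phi(j)\bigr)^q\le C\|\phi\|_q^q .
\]
As $q<2$, it follows that $\sum_j2^{-j\sigma}S_j(\phi)^2\le C\|\phi\|_q^2$. In this sum $|\langle\phi,h_\gamma\rangle|^2$ has coefficient at least $(2d_\gamma)^{-\sigma}$. This proves \eqref{eq:paley}, and \eqref{eq:sobolev} is its dual.

Finally, $2|\gamma|+n+1\le C\tau d_\gamma$. A finite Hermite sum $\psi$ therefore satisfies
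\[
 \|\psi\|_{H^1}^2\le\langle(1-\Delta+|x|^2)\psi,\psi\rangle\le C\tau\|\psi\|_{\tau,1}^2,
 \qquad \|\psi\|_2=\|\psi\|_{\tau,0}.
\]
Interpolation gives $\|\psi\|_{H^\sigma}\le C\sqrt\tau\,\|\psi\|_{\tau,\sigma}$, and \eqref{eq:negative} follows by duality.
\end{proof}

\subsection{Gaussian rescalings}
For $v\in H^{-1}(\R^n)$ and $t>0$ define
\[
 v_t(x):=e^{-|x|^2/2}\,v(2\sqrt t\,x).
\]
Since $e^{-|x|^2/2}h_\gamma=c_\gamma(-\partial)^\gamma e^{-|x|^2}$, integration by parts gives
\begin{equation}\label{eq:coeff}
 \langle v_t,h_\gamma\rangle
 =c_\gamma\pi^{n/2}(2\sqrt t)^{|\gamma|}\,(\partial^\gamma e^{t\Delta}v)(0)
 =\kappa_\gamma t^{|\gamma|/2}\int_{\R^n}\xi^\gamma e^{-t|\xi|^2}\widehat v(\xi)\,d\xi
\end{equation}
for a constant $\kappa_\gamma$. We call a function of $t>0$ \emph{flat} if it is $O(t^N)$ as $t\downarrow0$ for every $N$.

\section{The Carleman Estimate}\label{sec:carleman}

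Given $u\in H^s(\R^n)$, put $f=(-\Delta)^su\in H^{-s}$ and
\[
 a_\gamma(t):=\langle u_t,h_\gamma\rangle,\qquad b_\gamma(t):=t^s\langle f_t,h_\gamma\rangle .
\]
By \eqref{eq:coeff} and the Cauchy--Schwarz inequality, these functions are continuous and
\begin{equation}\label{eq:large-t}
 |a_\gamma(t)|+|b_\gamma(t)|\le C_\gamma t^{-n/4}\|u\|_2 .
\end{equation}
In this section we assume that
\begin{equation}\label{eq:ab-flat}
 a_\gamma\text{ and }b_\gamma\text{ are flat for every }\gamma .
\end{equation}
With the notation $\M a(z)=\int_0^\infty t^za(t)\,\frac{dt}t$, the Mellin transforms $\M a_\gamma$ and $\M b_\gamma$ are then holomorphic in the half-plane $\Re z<n/4$. Recall that $G(w)=\Gamma(w)/\Gamma(w+s)$.

\begin{lemma}\label{lem:mellin}
Assume \eqref{eq:ab-flat}. As meromorphic functions on $\Re z<n/4$,
\begin{equation}\label{eq:mellin}
 \M a_\gamma(z)=G\bigl(z+|\gamma|/2\bigr)\,\M b_\gamma(z).
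\end{equation}
\end{lemma}

\begin{proof}
For $\lambda>0$ we have $\Gamma(s)e^{-\lambda}=\int_1^\infty(\rho-1)^{s-1}\lambda^se^{-\rho\lambda}\,d\rho$. Take $\lambda=t|\xi|^2$ and insert this in \eqref{eq:coeff}. Since $\xi^\gamma e^{-t|\xi|^2}\widehat u$ is integrable, Fubini's theorem gives
\[
 a_\gamma(t)=\frac1{\Gamma(s)}\int_1^\infty(\rho-1)^{s-1}\rho^{-s-|\gamma|/2}\,b_\gamma(\rho t)\,d\rho .
\]
For $\Re w>0$, Euler's Beta integral reads $\int_1^\infty(\rho-1)^{s-1}\rho^{-s-w}\,d\rho=\Gamma(s)G(w)$. A second use of Fubini's theorem proves \eqref{eq:mellin} for $0<\Re z<n/4$, and the rest is analytic continuation.
\end{proof}

\begin{proposition}\label{prop:carleman}
There is $C_0=C_0(n,s)$ with the following property. Suppose that $u\in H^s(\R^n)$ satisfies \eqref{eq:ab-flat}, and that $(-\Delta)^su=F+g$ with $F\in L^Q$ and $g\in H^{-\beta}$. Then, for every $\tau\in\N_0+\frac12$,
\begin{equation}\label{eq:carleman}
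 \int_0^\infty t^{-\tau}\|u_t\|_P^2\,\frac{dt}t
 \le C_0\int_0^\infty t^{2s-\tau}\Bigl(\|F_t\|_Q^2+\tau\|g_t\|_{H^{-\beta}}^2\Bigr)\frac{dt}t .
\end{equation}
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{eq:gamma}
 |G(w)|\le C_s|\Re w|^{-s}\qquad\text{if }\Re w\in\tfrac14+\tfrac12\Z .
\end{equation}
Indeed, Stirling's formula gives this bound on the whole half-plane $\Re w\ge\frac14$. The case $\Re w\le-\frac14$ follows from the reflection formula
\[
 G(w)=(\cos\pi s+\sin\pi s\,\cot\pi w)\,G(1-s-w),
\]
because $|\cot\pi w|=1$ on the lines in \eqref{eq:gamma}.

If $\Re z=-\tau/2$, then $w=z+|\gamma|/2$ lies on one of these lines and $|\Re w|=d_\gamma/2$. So \eqref{eq:mellin}, \eqref{eq:gamma} and Plancherel's theorem in the variable $\log t$ give
\[
 \int_0^\infty t^{-\tau}|a_\gamma(t)|^2\,\frac{dt}t
 \le Cd_\gamma^{-2s}\int_0^\infty t^{-\tau}|b_\gamma(t)|^2\,\frac{dt}t,
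\]
with $C=C(s)$. Multiply by $d_\gamma^{\,\alpha}$ and sum over $\gamma$. Since $\alpha-2s=-\beta$,
\[
 \int_0^\infty t^{-\tau}\|u_t\|_{\tau,\alpha}^2\,\frac{dt}t
 \le C\int_0^\infty t^{2s-\tau}\|F_t+g_t\|_{\tau,-\beta}^2\,\frac{dt}t .
\]
Now apply \eqref{eq:sobolev} with $\sigma=\alpha$ to $u_t$. With $\sigma=\beta$, apply \eqref{eq:paley} to $F_t$ and \eqref{eq:negative} to $g_t$.
\end{proof}

\section{Flatness and the Moment Lemma}\label{sec:flat}

We next record how vanishing at the origin is seen through the Gaussian window.

\begin{lemma}\label{lem:flat}
\leavevmode
\begin{enumerate}
\item[(i)] If $u\in H^s(\R^n)$ satisfies \eqref{eq:flat} with $x_0=0$, then $\|u_t\|_P$ is flat, and it is bounded for $t\ge1$.
\item[(ii)] If $g\in H^{-\beta}(\R^n)$ vanishes in $B_4$, then $t^s\|g_t\|_{H^{-\beta}}\le C_g\,t^2e^{-1/(8t)}$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Splitting at $|x|=t^{-1/4}$, we find
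\[
 \|u_t\|_2\le(2\sqrt t)^{-n/2}\Bigl(\|u\|_{L^2(B_{2t^{1/4}})}+e^{-1/(2\sqrt t)}\|u\|_2\Bigr),
\]
so $\|u_t\|_2$ is flat. Also $\|u_t\|_{p_*}\le(2\sqrt t)^{-n/p_*}\|u\|_{p_*}$. Both claims now follow from H\"older's inequality $\|u_t\|_P\le\|u_t\|_2^{1-\alpha/s}\|u_t\|_{p_*}^{\alpha/s}$.

(ii) Choose a smooth $\eta$ with $\eta=0$ in $B_2$ and $\eta=1$ outside $B_3$. Then $g_t=m_t\,g(2\sqrt t\,\cdot)$, where $m_t(x)=\eta(2\sqrt t\,x)e^{-|x|^2/2}$. Since $m_t$ vanishes for $|x|<t^{-1/2}$,
\[
 \|m_t\|_\infty+\|\nabla m_t\|_\infty\le C(1+\sqrt t)\,e^{-1/(4t)}.
\]
Up to a constant, this bounds multiplication by $m_t$ on $L^2$ and on $H^1$, hence on $H^\beta$ and on $H^{-\beta}$. By scaling on the Fourier side,
\[
 \|g(2\sqrt t\,\cdot)\|_{H^{-\beta}}\le Ct^{-n/4}(1+t^{-\beta/2})\|g\|_{H^{-\beta}}.
\]
The claim follows on multiplying the two bounds.
\end{proof}

\begin{lemma}[Moment Lemma]\label{lem:moment}
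If $u\in H^s(\R^n)$ satisfies \eqref{eq:ab-flat} and
\begin{equation}\label{eq:exp}
 \int_0^1e^{1/(8t)}\|u_t\|_P^2\,dt<\infty,
\end{equation}
then $u=0$.
\end{lemma}

\begin{proof}
Fix $\gamma$ and let $d\mu(t)=t^{-s-|\gamma|/2}a_\gamma(t)\,\frac{dt}t$. As $s$ is not an integer, $G(-s-j)=0$ for $j\in\N_0$. Hence \eqref{eq:mellin} gives
\[
 \int_0^\infty t^{-j}\,d\mu(t)=\M a_\gamma\bigl(-s-j-|\gamma|/2\bigr)=0\qquad(j\in\N_0).
\]
Moreover $\int_0^\infty e^{1/(20t)}\,d|\mu|(t)<\infty$. On $(1,\infty)$ this follows from \eqref{eq:large-t}. On $(0,1)$ it follows from \eqref{eq:exp}, the bound $|a_\gamma(t)|\le\|h_\gamma\|_{P'}\|u_t\|_P$, and the Cauchy--Schwarz inequality.

The function $\zeta\mapsto\int_0^\infty e^{i\zeta/t}\,d\mu(t)$ is therefore holomorphic for $|\Im\zeta|<\frac1{20}$. All its derivatives vanish at $0$, so it is identically zero. It is the Fourier transform of the image of $\mu$ under $t\mapsto1/t$. Thus $\mu=0$, and $a_\gamma\equiv0$ by continuity. Since $\gamma$ was arbitrary, $u_1=0$, and so $u=0$.
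\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $L^{n/(2s)}$ norm of $V$ on a ball about $x_0$ tends to zero with the radius, and it is preserved when the equation is rescaled. After a translation and a dilation we may therefore assume that
\[
 x_0=0,\qquad B_4\Subset\Omega,\qquad C_0\|V\|_{L^{n/(2s)}(B_4)}^2\le\tfrac12 .
\]
Set
\[
 F:=\mathbf 1_{B_4}Vu\in L^Q\subset H^{-\beta},\qquad g:=(-\Delta)^su-F\in H^{-\beta}.
\]
By the equation, $g$ vanishes in $B_4$. Since $F_t(x)=(\mathbf 1_{B_4}V)(2\sqrt t\,x)\,u_t(x)$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
 t^s\|F_t\|_Q\le\|V\|_{L^{n/(2s)}(B_4)}\|u_t\|_P .
\end{equation}
By Lemma~\ref{lem:flat} and \eqref{eq:holder}, the norms $\|u_t\|_P$, $\|F_t\|_Q$ and $\|g_t\|_{H^{-\beta}}$ are flat. Each $h_\gamma$ is a Schwartz function, so \eqref{eq:ab-flat} holds. Lemma~\ref{lem:flat}(i) also shows that
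\[
 X_\tau:=\int_0^\infty t^{-\tau}\|u_t\|_P^2\,\frac{dt}t<\infty\qquad\text{for every }\tau .
\]

For $\tau>4$, inserting \eqref{eq:holder} and Lemma~\ref{lem:flat}(ii) into \eqref{eq:carleman} yields
\[
 X_\tau\le\frac12X_\tau+C\tau\int_0^\infty t^{4-\tau}e^{-1/(4t)}\,\frac{dt}t
 =\frac12X_\tau+C\tau\,4^{\tau-4}\,\Gamma(\tau-4).
\]
Absorbing the first term, we obtain $X_{j+1/2}\le C4^jj!$ for all $j\in\N_0$, with $C$ independent of $j$. Consequently
\[
 \int_0^1e^{1/(8t)}\|u_t\|_P^2\,dt\le\sum_{j=0}^\infty\frac{X_{j+1/2}}{8^j\,j!}<\infty,
\]
and $u=0$ by Lemma~\ref{lem:moment}.
\end{proof}

\end{document}
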